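\documentclass[prl,twocolumn,amsfonts,amsmath]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Universal cube-root statistics of a pulse in a random time-varying medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the amplification of a pulse with a continuous spectrum by a medium that is kicked at random times. We prove that the total energy of the pulse becomes log-normal, at any strength of disorder and without a random-phase assumption, and we determine the next order. After $N$ kicks the logarithm of the gain is locally a Brownian function of the wavenumber, with a diffusion constant fixed by the density of states. When the Lyapunov exponent has a quadratic maximum inside the band, the pulse therefore collapses onto a single spectral line. The line is displaced from that maximum by a random amount of order $N^{-1/3}$, which follows Chernoff's distribution. The logarithm of the energy acquires a universal non-Gaussian term of order $N^{1/3}$, which is the leading correction to its average.
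\end{abstract}

\maketitle

{\it Introduction.}
A medium whose dielectric function changes in time exchanges energy with the waves it carries~\cite{Galiffi}. If the changes are random, the energy grows exponentially. This has been found for electromagnetic pulses~\cite{Sharabi}, analyzed for weak modulation~\cite{Garnier}, and observed with water waves~\cite{Apffel}. Carminati, Chen, Pierrat and Shapiro~\cite{CCPS} obtained the statistics of the growth. Working at a fixed wavenumber $k$, and taking the phase at each kick to be uniformly distributed, they showed that the energy becomes log-normal. Later studies have addressed correlated disorder~\cite{Kim} and the average field~\cite{Pierrat}. At fixed $k$, the phase assumption can be removed by the classical central limit theorem for random matrix products~\cite{LePage,BQ}.

A wave of finite energy, however, contains a continuum of wavenumbers, all driven by the same realization of the disorder. Its energy is an integral of exponentially large, correlated quantities, and the law of one mode does not determine it. A natural guess is that the gain $\exp[2N\lambda(k)]$, with $\lambda$ the Lyapunov exponent and $N$ the number of kicks, shapes the spectrum into a Gaussian of width $N^{-1/2}$ around the maximum of $\lambda$. Gaussian spectra do emerge under periodic modulation~\cite{Cortes}. For random products depending on a parameter, uniform control of the growth is available at the leading order $N$~\cite{GK}, which is too coarse to test this guess.

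In this Letter we show that the guess fails in a random medium, and we find the laws that replace it. We first determine how the gain of one realization varies with $k$. We then deduce the joint distribution of the energy and the wavenumber of the pulse. To our knowledge both results are new. Complete proofs are given in the Supplemental Material.

{\it General framework.}
We use units in which the background wave velocity is one, and write $w(t)=\varepsilon_b/\varepsilon(t)$, with $\varepsilon_b$ the background value. Each spatial Fourier component of the displacement field obeys $\ddot D+k^2w(t)D=0$. For the vector $y=(D,-\dot D/k)$ this reads
\begin{equation}
\dot y_1=-k\,y_2,\qquad \dot y_2=k\,w(t)\,y_1 .
\label{eq:wave}
\end{equation}
The modulation is a chain of independent, identically distributed blocks. Block $j$ consists of a waiting time $\tau_j$, during which $w=1$, followed by a kick. The incident pulse travels in the positive direction. Its spectral energy density $A(k)\ge0$ is bounded and supported in a compact interval $I\subset(0,\infty)$. We make three assumptions.

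(A1) During a kick, $w(t)dt$ is a nonnegative measure of arbitrary random shape, with bounded duration and bounded mass. The waiting time is independent of the kick and has a smooth density with compact support in $(0,\infty)$.

(A2) For $k\in I$, the density $q_k$ of $k\tau$ modulo $\pi$ is strictly positive.

(A3) For each $k\in I$, the kick produces a backward wave with nonzero probability.

Assumption (A1) allows the two shapes considered in Ref.~\cite{CCPS}, positive $\delta$ kicks and rectangular barriers. Assumption (A2) holds as soon as the density of $\tau$ is positive on an interval longer than half a period of every wave in the band. The density $q_k$ may be far from uniform, and the kicks may be strong.

{\it Transfer matrix.}
Block $j$ acts on $y$ through $M_j(k)=K_j(k)R(k\tau_j)$. Here $R(\theta)$ is the rotation by $\theta$, and $K_j$ is the real matrix of the kick, which has unit determinant. Assumption (A3) says that $K_j$ is not always a rotation. With $T_N=M_N\cdots M_1$, the gain of mode $k$ and the energy of the pulse are
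\begin{equation}
U_N(k)=\tfrac12\,\mathrm{tr}\,T_N^{\mathsf T}T_N,\quad
E_N=\int_I A(k)\,U_N(k)\,dk .
\label{eq:energy}
\end{equation}
The quantity $U_N=|D^+|^2+|D^-|^2$ is the one studied in Ref.~\cite{CCPS}, and as there we count time in kicks. We denote by $\bar k_N$ and $\Delta k_N$ the mean and the standard deviation of $k$ under the normalized spectrum $AU_N/E_N$ of a given realization. Brackets denote averages over the disorder.

Three single-mode quantities enter the results. They are the Lyapunov exponent $\lambda(k)=\lim\av{\ln U_N}/2N$, the variance $v(k)=\lim\Var(\ln U_N)/4N$, and
\begin{equation}
\rho(k)=\frac1\pi\frac{d\omega}{dk},
\label{eq:dos}
\end{equation}
where $\omega(k)$ is the mean angle through which a real solution $y$ turns per block. By Sturm's oscillation theorem, $\rho$ is the density of states per block of Eq.~(\ref{eq:wave}) read as an eigenvalue problem for $k$. All three functions are smooth on $I$, and $v$ and $\rho$ are strictly positive.

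{\it Statistical theory.}
Let $\mathcal X_n(k)=\frac12\ln U_n(k)-n\lambda(k)$ be the fluctuating part of the logarithmic gain. Let $W(s,x)$ be the Brownian sheet, that is, the centered Gaussian field on $s\ge0$, $x\in\mathbb R$ with covariance $\frac12\min(s,s')(|x|+|x'|-|x-x'|)$.

{\bf Theorem 1.} {\it Let $k_0$ be an interior point of $I$, and set $\sigma^2=\pi^2\rho(k_0)$. Let $\ell\to0$ and $N\ell\to\infty$, and put $n=\lfloor sN\rfloor$. Then, in the sense of finite-dimensional distributions in $(s,x)$,
\begin{equation}
\frac{\mathcal X_n(k_0+\ell x)-\mathcal X_n(k_0)}{\sigma\sqrt{N\ell}}\to W(s,x).
\label{eq:sheet}
\end{equation}
Jointly, $\mathcal X_n(k_0)/\sqrt{v(k_0)N}$ tends to a standard Brownian motion in $s$, independent of $W$.}

The gain spectrum is thus rough on every scale between $1/N$ and $1$. The coefficient $\sigma$ has a simple interpretation, which is not used in the proof. As in the Thouless formula~\cite{Thouless}, $\ln|D|$ is a sum of terms $\ln|k-k_i|$ over eigenvalues $k_i$. If these formed a Poisson process of density $N\rho$, an increment over a distance $\delta$ would have variance $N\rho\int\ln^2|1-\delta/x|\,dx=\pi^2N\rho\,\delta$. Central limit theorems with Poisson variance are known for eigenvalue counts in small windows of a localized spectrum~\cite{GermKlopp,Grinshpon}. Here the logarithm is singular and of long range, and we also need its maximum over $k$. We proceed instead from an exact identity for the variance, given in Lemma~2 below.

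We now turn to the pulse. Suppose that $\lambda$ reaches its maximum over $I$ at a single point $k_0$, and that $A(k)\ge c|k-k_0|^{\alpha}$ for $k\in I$ near $k_0$, with some $c>0$ and $\alpha\ge0$. When $k_0$ is interior and $\Gamma=-\lambda''(k_0)/2>0$, moving a distance $\ell$ from $k_0$ costs $N\Gamma\ell^2$ on average, while the fluctuations can bring $\sigma\sqrt{N\ell}$. The two are equal to $H_N$ at $\ell=\ell_N$, where
\begin{equation}
\ell_N=\Big(\frac{\sigma^2}{\Gamma^2N}\Big)^{1/3},\qquad
H_N=\Big(\frac{\sigma^4N}{\Gamma}\Big)^{1/3}.
\label{eq:scales}
\end{equation}
Let $\xi$ be the maximum of $W(1,x)-x^2$ over $x\in\mathbb R$, and let $\zeta$ be the almost surely unique point where it is reached. The law of $\zeta$ is Chernoff's distribution~\cite{Chernoff}. The joint law of $(\xi,\zeta)$ is known in terms of Airy functions~\cite{Groeneboom}, and $\av\xi\simeq0.7907$~\cite{Janson}.

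{\bf Theorem 2.} {\it Write $\lambda_0=\lambda(k_0)$ and $v_0=v(k_0)$.

(a) The variable $(\ln E_N-2N\lambda_0)/(2\sqrt{v_0N})$ converges in law to a standard Gaussian.

(b) If $k_0$ is interior and $\Gamma>0$, define $\mathcal G_N,\xi_N,\zeta_N$ by
\begin{align}
\ln U_N(k_0)&=2N\lambda_0+2\sqrt{v_0N}\,\mathcal G_N,\nonumber\\
\ln E_N&=\ln U_N(k_0)+2H_N\,\xi_N,\label{eq:main}\\
\bar k_N&=k_0+\ell_N\,\zeta_N.\nonumber
\end{align}
Then $(\mathcal G_N,\xi_N,\zeta_N)$ converges in law to $(\mathcal G,\xi,\zeta)$, with $\mathcal G$ a standard Gaussian independent of $(\xi,\zeta)$. Moreover $\Delta k_N/\ell_N\to0$ in probability, and
\begin{equation}
\av{\ln E_N}=2N\lambda_0+2\av\xi H_N+o(N^{1/3}).
\label{eq:mean}
\end{equation}
Jointly for finitely many $s>0$, $(\bar k_{\lfloor sN\rfloor}-k_0)/\ell_N$ converges in law to the maximizer of $W(s,x)-sx^2$.

(c) If $k_0$ is an endpoint of $I$ and $\lambda'(k_0)\ne0$, then $\ln E_N-\ln U_N(k_0)=O(\ln N)$ in probability.}

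Part (a) extends the log-normal law of Ref.~\cite{CCPS} to the total energy. Part (b) describes effects that a single mode cannot show. Each realization selects one line, which is narrow compared with its distance $\sim N^{-1/3}$ from $k_0$. The window of width $N^{-1/2}$ around $k_0$ therefore holds a vanishing fraction of the energy. The normalized spectrum, averaged over realizations, tends to Chernoff's distribution on the scale $\ell_N$. Apart from $k_0$, the medium enters these laws only through $\Gamma$ and $\rho(k_0)$, and the shape of the incident pulse drops out.

The passage from a locally Brownian process with a curved mean to cube-root laws is familiar in probability and statistics~\cite{Barbour,Daniels,KimPollard}. The work here consists in proving that the gain is such a process, and that it controls the integral in Eq.~(\ref{eq:energy}).

{\it Weak disorder.}
The constants become explicit when the waiting times are dilated until they spread over many periods. In this limit
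\begin{equation}
\lambda(k)\to\tfrac12\av{\ln[1+\beta(k)]},\qquad
\pi\rho(k)/\av\tau\to1,
\label{eq:rpa}
\end{equation}
where $1+2\beta=\frac12\mathrm{tr}\,K^{\mathsf T}K$. The first limit is the random-phase result of Ref.~\cite{CCPS}. It holds together with its derivatives in $k$, so that the hypotheses of Theorem~2 can be checked on $\beta$.

For $\delta$ kicks $\beta\propto k^2$, and case (c) applies. For a barrier of duration $d$ with $w=r^2\neq1$,
\[
\beta(k)=\beta_0\sin^2(krd),\qquad \beta_0=\tfrac14(r-1/r)^2 .
\]
Take $I\subset(0,\pi/rd)$ with the quarter-wave point $\pi/2rd$ in its interior. For sufficiently dilated waiting times case (b) applies, at any contrast $r$, and $\Gamma\to\beta_0(rd)^2/[2(1+\beta_0)]$.

For $\beta_0\ll1$, introduce the time $t=N\av\tau$, the crossover time $\tau_c=\av\tau/\beta_0$ of Ref.~\cite{CCPS}, and the gain bandwidth $B=1/rd$. The scales of Theorem~2 give
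\begin{align}
\ell_N&\simeq(4\pi B^4\tau_c^2/t)^{1/3},\\
2\av\xi H_N&\simeq4.27\,(B\tau_c)^{2/3}(t/\tau_c)^{1/3}.
\end{align}
The second quantity should be compared with the width $\sqrt{2t/\tau_c}$ of the Gaussian term. It is the smaller of the two only for $t\gg\tau_c(B\tau_c)^4$, and $B\tau_c$ is large. This suggests that a broadband pulse reaches the single-mode law much later than a plane wave does. We have not proved such a crossover, since our theorems take $N\to\infty$ at fixed disorder.

{\it Conclusion.}
We have obtained the long-time statistics of a pulse in a randomly kicked medium, for arbitrary disorder strength and nonuniform phases. The energy is log-normal at leading order. Near a quadratic maximum of the growth rate, its first correction and the position of the surviving line follow universal cube-root laws. Since only Eq.~(\ref{eq:wave}) is used, the results also hold for acoustic and other waves that obey it. Two questions remain open. One is the exact width of the line, which we bound by $o(N^{-1/3})$ and expect to be of order $1/N$. The other is the behavior of a pulse at intermediate times in weak disorder.

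\onecolumngrid
\newpage
\section*{Supplemental Material}

The positive constants $c$ and $C$ depend only on the law of a block, on $I$ and on $A$. We write $\av\cdot_j$ for the average conditioned on the first $j$ blocks, and $\|\cdot\|_p$ for the $L^p$ norm over the disorder.

\section{Martingale for a single wavenumber}

In this section we write the logarithmic gain as a martingale. Let $e_\varphi=(\cos\varphi,\sin\varphi)$. Directions are angles modulo $\pi$, followed continuously in time when a real value is needed. A kick maps the angle $\theta$ to $g(k,\theta)$, and a block maps $\varphi$ to $f(k,\varphi)=g(k,\varphi+k\tau)$. By (A1), the functions $f$, $f^{-1}$ and $\ln|Me_\varphi|$ are smooth in $(k,\varphi)$, with nonrandom bounds on each derivative. Equation~(\ref{eq:wave}) gives $\frac{d}{dt}\det(y,\partial_ky)=wy_1^2+y_2^2$. Hence, for the solution that starts from $e_\varphi$,
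\[
\partial_\varphi f=|Me_\varphi|^{-2},\qquad
\partial_kf=|Me_\varphi|^{-2}\int_{\rm block}(wy_1^2+y_2^2)\,dt .
\]
The waiting interval alone contributes $\tau\ge c$ to the integral, so both derivatives lie in $[c,C]$.

We use the forward chain $\varphi_{j}=f_j(k,\varphi_{j-1})$ and the backward chain $u'\mapsto u=f^{-1}(k,u')$. Their transition densities are $\av{q_k(g^{-1}(\varphi_j)-\varphi_{j-1})\,(g^{-1})'(\varphi_j)}$ and $\av{q_k(g^{-1}(u')-u)}$. Both are smooth in all variables and, by (A2), strictly positive. By Doeblin's theorem each chain mixes exponentially, uniformly in $k\in I$, and has a positive stationary density. This density is smooth in $k$ and in the angle, because $1$ is a simple isolated eigenvalue of a smooth family of smoothing operators. In particular, if $b(k,\varphi)$ is smooth and periodic, its forward stationary mean $\bar b(k)$ is smooth, and for any initial angle
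\begin{equation}
\Big\|\sum_{j<n}b(k,\varphi_j)-n\bar b(k)\Big\|_2\le C\sqrt n .
\tag{S1}
\end{equation}
The choice $b=\av{f-\varphi}$ shows that $\omega(k)$ is smooth.

Let $p_k$ be the stationary density of the backward chain. We omit $k$ when it is fixed. If $u'$ has density $p$ and is independent of the block, then $u=f^{-1}(u')$ also has density $p$. With $L(x)=\ln|\sin x|$, the condition $\det M=1$ gives
\begin{equation}
L(\varphi-u)=L(f(\varphi)-u')+\ln|Me_\varphi|-\ln|K^{-1}e_{u'}| .
\tag{S2}
\end{equation}
Following Ref.~\cite{BQ}, define the smooth functions
\begin{equation}
h(\varphi)=\int_0^\pi L(\varphi-u)p(u)\,du,\qquad
\lambda=\Big\langle\int_0^\pi\ln|K^{-1}e_u|\,p(u)\,du\Big\rangle .
\tag{S3}
\end{equation}
Averaging (S2) shows that
\[
m(k,\varphi)=\ln|Me_\varphi|+h(f(\varphi))-h(\varphi)-\lambda
\]
has zero mean for every $\varphi$. Therefore $X_n(k)=\sum_{j=1}^nm_j(k,\varphi_{j-1})$ is a martingale with bounded increments, and
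\begin{equation}
\ln|T_ne_{\varphi_0}|=n\lambda(k)+X_n(k)+O(1)
\tag{S4}
\end{equation}
with a nonrandom bound on the remainder. We take $\varphi_0=0$ unless stated otherwise, and we let $v(k)$ be the stationary mean of $\av{m^2}$. Lemma~3 will show that these $\lambda$ and $v$ agree with those of the main text.

\section{An exact identity for the variance}

In this section two angles $\varphi,\varphi'$ evolve at the same $k$. We set $V(\varphi,\varphi')=\av{[m(\varphi)-m(\varphi')]^2}$.

{\bf Lemma 1.} {\it One has $c\sin^2(\varphi-\varphi')\le V(\varphi,\varphi')\le C\sin^2(\varphi-\varphi')$.}

{\it Proof.} The upper bound follows from smoothness. For the lower bound, let
\[
\tilde h(\varphi)=\int L\big(\varphi+k\tau-g^{-1}(u')\big)\,p(u')\,du'
\]
be the average of the left side of (S2) at a fixed block. By (S2), $V$ is the variance of $\tilde h(\varphi)-\tilde h(\varphi')$. Condition on the kick. Since $q_k\ge c$, the variance over $k\tau$ is at least a constant times the variance over a uniform phase. Now $L(x)=-\ln2-\sum_{n\ge1}\cos(2nx)/n$. Keeping only the first harmonic in Parseval's formula, we obtain
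\[
V\ge c\av{|z|^2}\sin^2(\varphi-\varphi'),\qquad z=\int e^{2ig^{-1}(u')}p(u')\,du' .
\]

Suppose that $z=0$ almost surely. Stationarity gives $\int e^{2iu}p(u)du=\av{e^{-2ik\tau}}\av z=0$. By (A3), with positive probability $K^{-1}=R_1\,\mathrm{diag}(e^s,e^{-s})R_2$, with rotations $R_1,R_2$ and $s>0$. A rotation multiplies the first harmonic of a distribution by a phase. The diagonal matrix strictly increases $\cos2u$, except at two points. It therefore turns a density with zero first harmonic into one with nonzero first harmonic. Thus $z\ne0$ on this event, a contradiction. Continuity in $k$ makes the bound uniform. $\square$

Lemma 1 shows that $\av{m(\varphi)^2}$ vanishes for at most one direction, so $v>0$.

Let $F(\varphi,\varphi')\in[0,1)$ be the mass that $p$ gives to the counterclockwise arc from $\varphi$ to $\varphi'$. Then $F(1-F)$ is comparable to $|\sin(\varphi-\varphi')|$. Since $u$ lies in this arc exactly when $u'$ lies in its image,
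\begin{equation}
\av{F(f(\varphi),f(\varphi'))}=F(\varphi,\varphi').
\tag{S5}
\end{equation}
Let $G(\varphi,\varphi')$ be the variance of $L(\varphi-u)-L(\varphi'-u)$ when $u$ has density $p$.

{\bf Lemma 2.} {\it One has
\begin{equation}
G(\varphi,\varphi')=\av{G(f(\varphi),f(\varphi'))}+V(\varphi,\varphi'),\qquad
G=\pi^2F(1-F)+Q,
\tag{S6}
\end{equation}
where $Q$ is smooth, $|Q|\le C\sin^2(\varphi-\varphi')$ and $|\partial_{\varphi'}Q|\le C|\sin(\varphi-\varphi')|$. In particular $G$ is Lipschitz and $G\le C|\sin(\varphi-\varphi')|$.}

{\it Proof.} Subtract (S2) at $\varphi'$ from (S2) at $\varphi$, and condition on the block. The conditional variance is $G(f(\varphi),f(\varphi'))$, and the conditional mean is $\tilde h(\varphi)-\tilde h(\varphi')$. The law of total variance gives the first identity.

For the second, take $\psi=\varphi'-\varphi\in[0,\pi)$ and consider
\[
Z(u)=\log\big(1-e^{2i(u-\varphi)}\big)-\log\big(1-e^{2i(u-\varphi')}\big)
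=\sum_{n\ge1}c_ne^{2inu},\qquad c_n=\frac{e^{-2in\varphi'}-e^{-2in\varphi}}{n}.
\]
The real part of $Z$ is $L(\varphi-u)-L(\varphi'-u)$, with variance $G$. The imaginary part equals $\psi-\pi$ on the arc from $\varphi$ to $\varphi'$ and $\psi$ elsewhere, so its variance is $\pi^2F(1-F)$. The difference of the two variances is the real part of the mean of $Z^2$ minus the squared mean of $Z$. With $\hat p_n=\int e^{2inu}p(u)du$, this is
\[
Q=\mathrm{Re}\sum_{n,l\ge1}c_nc_l\,(\hat p_{n+l}-\hat p_n\hat p_l).
\]
The $\hat p_n$ decay faster than any power of $n$, uniformly in $k$. Also $|c_n|\le2|\sin\psi|$ and $|\partial_{\varphi'}c_n|\le2$. The claims on $Q$ follow. $\square$

\section{Two neighboring wavenumbers}

In this section we prove Theorem 1. Let $k$ and $k'=k+\delta$ belong to $I$, with $\delta\ge0$. Let $\varphi_j$ and $\varphi_j'$ be the forward chains at $k$ and $k'$, driven by the same blocks, with arbitrary initial angles. We write $F_j,G_j,V_j$ for the functions of the previous section, taken at wavenumber $k$ and evaluated at $(\varphi_j,\varphi'_j)$. We set $s_j=|\sin(\varphi_j-\varphi_j')|$, so that $s_j\le CF_j$. The martingale $Y_n=X_n(k')-X_n(k)$ has increments $\Delta_j=Y_{j+1}-Y_j$. By smoothness,
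\begin{equation}
|\Delta_j|+s_{j+1}\le C(s_j+\delta),\qquad
\av{\Delta_j^2}_j=V_j+O(\delta F_j+\delta^2).
\tag{S7}
\end{equation}

{\bf Lemma 3.} {\it For all $n$, $\delta$ and $x>0$, one has $\Prob\big(|Y_n|>x\sqrt{1+n\delta}\big)\le Ce^{-cx}$.}

{\it Proof.} Since $G$ is Lipschitz and $|f(k',\cdot)-f(k,\cdot)|\le C\delta$, Lemma 2 gives $\av{G_{j+1}}_j-G_j=-V_j+O(\delta)$. We sum over $j$, and use Lemma 1 and the boundedness of $G$. For every $i<n$ this yields
\begin{equation}
\Big\langle\sum_{j=i}^{n-1}(s_j^2+\delta^2)\Big\rangle_i\le\Lambda\equiv C(1+n\delta).
\tag{S8}
\end{equation}
Let $S=\sum_{j<n}(s_j^2+\delta^2)$. Expand $S^l$ over ordered indices and apply (S8) to the last index, $l$ times in succession (Khasminskii's argument). This gives $\av{S^l}\le l!\,\Lambda^l$, hence $\av{e^{S/2\Lambda}}\le2$. By (S7) and Hoeffding's lemma, $\av{\exp(2zY_n-C_1z^2S)}\le1$ for all real $z$ and some constant $C_1$. The Cauchy--Schwarz inequality then gives $\av{e^{zY_n}}\le\av{e^{C_1z^2S}}^{1/2}\le\sqrt2$ for $z=\pm(2C_1\Lambda)^{-1/2}$. $\square$

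We have $U_n=\frac12(|T_ne_0|^2+|T_ne_{\pi/2}|^2)$. Lemma 3 with $\delta=0$ and (S4) therefore show that $\mathcal X_n(k)-X_n(k)$ has exponential tails, uniformly in $n$ and $k$. This identifies $\lambda$ and $v$, and allows us to replace $\mathcal X_n$ by $X_n$.

{\bf Lemma 4.} {\it The function $\rho$ is strictly positive. For $\delta$ small and $n\delta\ge1$,
\[
\Big\|\sum_{j<n}\av{\Delta_j^2}_j-\pi^2\rho(k)\,n\delta\Big\|_1\le C\big(\sqrt{n\delta}+n\delta^{6/5}\big).
\]}

{\it Proof.} We split each step in two, as is done for the relative Pr\"ufer phase in Ref.~\cite{KS}. First apply $f(k,\cdot)$ to both angles. This changes $F_j$ into a value $F_j^*\le CF_j$, and $\av{F_j^*}_j=F_j$ by (S5). Then advance the second angle from $f(k,\varphi'_j)$ to $f(k',\varphi'_j)$. It sweeps a $p$-mass $d_j\in[c\delta,C\delta]$. Thus
\[
F_{j+1}=F_j^*+d_j-\chi_j,\qquad
\av{d_j}_j=\delta\,a(k',\varphi_j')+O(\delta^2),\qquad
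a(k,\varphi)=\av{p_k(f)\,\partial_kf}\ge c,
\]
where $\chi_j=1$ if the second angle reaches or passes the first, and $\chi_j=0$ otherwise.

{\it Step 1: rate of crossings.} Summing the recursion gives
\[
\sum_{j<n}\av{\chi_j}=\sum_{j<n}\av{d_j}+O(1)\le Cn\delta .
\]
On the other hand, the real-valued angles satisfy $\varphi_n'-\varphi_n=\pi\sum_{j<n}\chi_j+O(1)$. Letting $n\to\infty$, we find $[\omega(k')-\omega(k)]/\pi=\delta\bar a(k')+O(\delta^2)$. Hence $\rho=\bar a>0$.

{\it Step 2: $F_j$ is usually small.} We claim that
\begin{equation}
\sum_{j<n}\av{F_j}\le Cn\delta^{1/5}.
\tag{S9}
\end{equation}
Put $P_j=1-F_j$ and $P_j^*=1-F_j^*$, which lie in $(0,1]$. By concavity, $\av{\sqrt{P_j^*}}\le\av{\sqrt{P_j}}$ and
\[
\sqrt{P_{j+1}}\le\sqrt{P^*_j}-\frac{(1-\chi_j)\,d_j}{2\sqrt{P^*_j}}+\chi_j .
\]
Averaging, summing and using Step 1, we obtain $\sum_{j<n}\av{(1-\chi_j)/\sqrt{P_j^*}}\le Cn$. Let $\delta\le x\le1/2$. The event $P_{j+1}\le x$ forces $\chi_j=0$ and $P_j^*\le Cx$. Therefore $\sum_{j<n}\Prob(F_{j+1}\ge1-x)\le Cn\sqrt x$. If $x\le F_j\le1-x$, then $s_j\ge cx$, so by (S8) the probabilities of these events sum to at most $Cn\delta/x^2$. Altogether,
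\[
\sum_{j<n}\av{F_j}\le1+Cn\,(x+\sqrt x+\delta/x^2).
\]
The choice $x=\delta^{2/5}$ gives (S9).

{\it Step 3: balance of $G$.} The second half of a step changes $G$ by $\pi^2d_j+O(\delta F_j+\delta^2)$. If $\chi_j=0$, this follows from $G=\pi^2F(1-F)+Q$ and the bound on $\partial_{\varphi'}Q$. If $\chi_j=1$, then $F_j\ge c$, and the statement only says that $G$ is Lipschitz. Combining with (S6) and (S7),
\[
\av{\Delta_j^2}_j=G_j-\av{G_{j+1}}_j+\pi^2\delta\,a(k',\varphi_j')+O(\delta F_j+\delta^2).
\]
We sum over $j<n$. The first two terms give $G_0-G_n=O(1)$, plus a martingale with increments $G_{j+1}-\av{G_{j+1}}_j$. These increments are bounded by $C(s_j+\delta)$, so by (S8) the martingale has $L^2$ norm at most $C\sqrt{n\delta}$. By (S1), the third term gives $\pi^2\rho(k)n\delta$ with an error $O(\delta\sqrt n+n\delta^2)$ in $L^2$. The remainder is controlled by (S9). $\square$

{\it Proof of Theorem 1.} We use the martingale central limit theorem~\cite{EK}. It states that vector martingales whose jumps tend to zero uniformly, and whose predictable covariations converge in probability to $s\Sigma$ for each time $s$, converge to a Brownian motion with covariance matrix $\Sigma$.

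Fix finitely many values of $x$. The normalized martingales in the theorem have jumps $O((N\ell)^{-1/2})$. Denote the predictable quadratic variation by $[\cdot]$. By Lemma~4, at $n=\lfloor sN\rfloor$,
\[
\frac{[X(k_0+\ell x)-X(k_0+\ell x')]_n}{\sigma^2N\ell}\to s|x-x'|
\]
in probability. Polarization gives the covariance of $W$. By (S1), $[X(k)]_n=nv(k)+O(\sqrt n)$ in $L^1$, which gives the limit at $k_0$. Finally, for $k=k_0+\ell x$, the covariation of $X(k_0)$ with $X(k)-X(k_0)$ is
\[
\tfrac12\big([X(k)]_n-[X(k_0)]_n-[X(k)-X(k_0)]_n\big)=O(N\ell+\sqrt N)
\]
in $L^1$. This is negligible compared with the normalization $N\sqrt\ell$, so the two limits are independent. $\square$

\section{From the modes to the pulse}

In this section we prove Theorem 2. Introduce the points $k_i=k_0+i/N$ that lie in $I$, and the cells $J_i=\{k\in I:|k-k_i|\le1/N\}$. For large $N$, these $O(N)$ cells cover $I$ and have length at least $1/N$. Set
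\[
\Phi_i=N[\lambda(k_i)-\lambda_0]+X_N(k_i)-X_N(k_0).
\]

{\bf Lemma 5.} {\it There are random variables $\eta_N\ge0$, with $\|\eta_N\|_2\le C\ln N$, such that
\[
\ln\int_{J_i}AU_N\,dk-\ln U_N(k_0)-2\Phi_i
\]
is at most $\eta_N$ for all $i$, and at least $-\eta_N$ for all $k_i$ in a fixed neighborhood of $k_0$.}

{\it Proof.} By Eqs.~(\ref{eq:wave}) and (\ref{eq:energy}), $U_N$ is an entire function of $k$. It is bounded by $e^{CN}$ within distance one of $I$, and $U_N\ge1$ on the real axis. By Cauchy's estimates, its Taylor polynomial $\Pi$ of degree $N$ at $k_i$ approximates it on $J_i$ within $2e^{CN}N^{-N-1}$, which tends to zero. Markov's inequality for polynomials gives
\[
\sup_{J_i}|\Pi'|\le\frac{2N^2}{|J_i|}\sup_{J_i}|\Pi|\le2N^3\sup_{J_i}|\Pi| .
\]
Hence, for large $N$, $U_N\ge\frac12\sup_{J_i}U_N$ on a closed subinterval of $J_i$ of length $N^{-4}$.

This has two consequences. First, $\int_{J_i}AU_N\,dk$ is at most $C\sup_{J_i}U_N$, and for cells near $k_0$ it is at least $cN^{-4(\alpha+1)}\sup_{J_i}U_N$. Second, $\sup_{J_i}U_N$ is within a factor two of the maximum of $U_N$ over the points of $k_0+N^{-4}\mathbb Z$ in $J_i$. At each such point $k$, (S4) and Lemma~3, applied with $N\delta\le1$ and both initial angles, show that $\ln U_N(k)-2N\lambda(k_i)-2X_N(k_i)$ has uniformly exponential tails. There are $O(N^4)$ such variables in all, so the largest modulus among them has $L^2$ norm $O(\ln N)$. The variable with $k=k_i=k_0$ is one of them, and the lemma follows. $\square$

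Summing over the cells gives
\begin{equation}
2\max_{k_i\ {\rm near}\ k_0}\Phi_i-\eta_N\le\ln\frac{E_N}{U_N(k_0)}\le2\max_i\Phi_i+\eta_N+C\ln N .
\tag{S10}
\end{equation}
Both maxima are nonnegative, since $\Phi_0=0$. Lemma 3 implies $\|X_N(k_i)-X_N(k_l)\|_4\le C\sqrt{N|k_i-k_l|}$. We split a range of size $r\ge1/N$ dyadically. The largest increment at level $j$ has $L^4$ norm at most $C2^{j/4}\sqrt{Nr2^{-j}}$, and summing over $j$ gives
\begin{equation}
\Big\|\max_{|k_i-k_0|\le r}|X_N(k_i)-X_N(k_0)|\Big\|_4\le C\sqrt{Nr}.
\tag{S11}
\end{equation}

{\it Proof of (a).} Fix $r>0$. For $|k_i-k_0|>r$ the deterministic part of $\Phi_i$ is below $-c(r)N$, while by (S11) the random part is $O(\sqrt N)$ in probability. With probability tending to one, these points do not give the maximum. The other points contribute at most $C\sqrt{Nr}$ in $L^4$. Since $r$ is arbitrary, $\max_i\Phi_i=o(\sqrt N)$ in probability. We conclude with (S10) and the central limit theorem for $X_N(k_0)$, which follows from (S1) for any $k_0\in I$. $\square$

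{\it Proof of (b).} Write $\ell=\ell_N$ and $H=H_N$. Let $\phi_N(x)$ be the linear interpolation of the values $\Phi_i/H$ at the points $x=(k_i-k_0)/\ell$. On bounded sets its deterministic part tends uniformly to $-x^2$. Its random part is tight, by the fourth-moment bound above and Kolmogorov's criterion. By Lemma~3, shifting a wavenumber by at most $1/N$ changes $X_N$ by $O(1)$ in $L^2$. Theorem~1 therefore shows that $\phi_N$ converges in law, locally uniformly, to $W(1,x)-x^2$. The convergence is joint with that of $\mathcal G_N$ to an independent Gaussian.

We next exclude large $x$. The maximum of $\lambda$ is unique and nondegenerate, so $\lambda(k)\le\lambda_0-c(k-k_0)^2$ on $I$. For $j\ge0$ and $z\ge0$, (S11) gives
\[
\Prob\Big(\max_{2^j\le|k_i-k_0|/\ell\le2^{j+1}}\Phi_i\ge zH\Big)\le\frac{C\,4^j}{(z+4^j)^4}.
\]
At $z=0$ the sum over $j\ge j_0$ tends to zero as $j_0\to\infty$, uniformly in $N$. So $\Phi_i<0$ outside a bounded range of $x$, with probability as close to one as we wish. The limit $W(1,x)-x^2$ has a positive maximum, reached at a unique point~\cite{KimPollard,Janson}. If $i^*$ maximizes $\Phi_i$, it follows that $(\Phi_{i^*}/H,(k_{i^*}-k_0)/\ell)\to(\xi,\zeta)$, jointly with $\mathcal G_N$. Since $\ln N=o(H)$, (S10) gives $\xi_N-\Phi_{i^*}/H\to0$ in probability.

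Uniqueness of the maximum also provides a gap. For each $\epsilon>0$ there is $c_\epsilon>0$ such that, for large $N$ and with probability at least $1-\epsilon$,
\[
\Phi_i\le\Phi_{i^*}-c_\epsilon H\quad\text{whenever}\quad|k_i-k_{i^*}|\ge\epsilon\ell .
\]
By Lemma 5, the fraction of the energy farther than $2\epsilon\ell$ from $k_{i^*}$ is then at most $CN\exp(2\eta_N-2c_\epsilon H)$. With probability tending to one, this bound is below $e^{-c_\epsilon H}$. Since $I$ is bounded, both $\bar k_N-k_{i^*}$ and $\Delta k_N$ are $o(\ell)$ in probability.

For the mean, we sum the bound on the dyadic ranges at $z\ge1$ and add the range $|x|\le1$. This gives $\Prob(\Phi_{i^*}\ge zH)\le Cz^{-3}$. By (S10), $\xi_N$ is bounded in $L^2$, so $\av{\xi_N}\to\av\xi$. Together with $\av{\ln U_N(k_0)}=2N\lambda_0+O(1)$, this proves Eq.~(\ref{eq:mean}).

Finally, the same argument applies after $\lfloor sN\rfloor$ kicks. In the units $\ell_N$ and $H_N$ the limit is $W(s,x)-sx^2$, and Theorem~1 gives joint convergence for finitely many $s$. $\square$

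{\it Proof of (c).} Now $\lambda(k)\le\lambda_0-c|k-k_0|$ on $I$. Applying (S11) on the ranges $2^j\le|i|\le2^{j+1}$ gives, for $z\ge1$,
\[
\Prob\big(\max_i\Phi_i\ge z\big)\le C\sum_{j\ge0}\frac{4^j}{(z+2^j)^4}\le Cz^{-2}.
\]
The claim follows from (S10). $\square$

\section{Limit of long waiting times}

In this section we derive Eq.~(\ref{eq:rpa}). Let $\tau=T\tau^{(1)}$, where $\tau^{(1)}$ has a fixed smooth density, and let $T\to\infty$. The Fourier coefficients of $q_k$ are values of the characteristic function of $\tau^{(1)}$ at $2nkT$. This function and its derivatives decay faster than any power. Hence $q_k(\theta)\to1/\pi$, with all derivatives in $(k,\theta)$, and (A2) holds for large $T$. The stationarity equation
\[
p_k(u)=\frac1\pi+\int\Big\langle q_k(g^{-1}(u')-u)-\frac1\pi\Big\rangle\,p_k(u')\,du'
\]
is then solved by a Neumann series, and $p_k\to1/\pi$ with all derivatives. If $K$ has singular values $e^{\pm s}$, the uniform average of $\ln|K^{-1}e_u|$ is $\ln\cosh s=\frac12\ln(1+\beta)$. Equation (S3) now gives the first limit, with its derivatives.

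The same argument shows that the stationary density of the angle $\theta=\varphi+k\tau$ just before a kick tends to $1/\pi$ with all derivatives. The difference $\omega(k)-k\av\tau$ is the stationary mean of $\av{g(k,\theta)-\theta}$, so its derivative in $k$ stays bounded. Therefore $\pi\rho=\av\tau+O(1)$, which is the second limit.

\end{document}
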